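\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{Theorem}{Theorem}

\newcommand\bbC{\mathbb C}
\newcommand\cC{\mathcal C}
\newcommand\oM{\overline M}
\newcommand\QAC{\operatorname{QAC}}
\newcommand\vol{\operatorname{vol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dv{\operatorname{div}}
\newcommand\avg{\operatorname*{avg}}

\begin{document}
\title[QAC Calabi-Yau metrics from a single barrier]{Quasi-asymptotically conical Calabi-Yau metrics\\ from a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conlon, Degeratu and Rochon on the existence of quasi-asymptotically conical ($\QAC$) Calabi-Yau metrics on crepant resolutions. The Ricci potential of the initial metric does not decay along the singular rays of the cone at infinity. We solve the complex Monge-Amp\`ere equation without first correcting this, using one barrier function and a De Giorgi estimate. The behavior of the solution at the boundary of the $\QAC$-compactification then follows from a linear estimate. The argument also applies to slower rates of decay than the original one.
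\end{abstract}

\tableofcontents

\section*{Introduction}

On a complex manifold of dimension $m$ with a nowhere vanishing holomorphic volume form $\Omega$, a K\"ahler metric is Calabi-Yau when its volume form is a constant multiple of $\Omega\wedge\overline\Omega$. Finding such a metric in the class of a K\"ahler form $\omega$ amounts to solving
\begin{equation}\label{MA}
 (\omega+dd^cu)^m=e^f\omega^m,\qquad dd^c=\sqrt{-1}\,\partial\overline\partial,
\end{equation}
where $-f$ is the Ricci potential of $\omega$. Yau \cite{Yau} solved this equation on compact manifolds. On complete manifolds, the method of Tian and Yau \cite{TY1,TY2} and its refinements \cite{Joyce,Hein,CH} apply when $f$ decays in every direction at infinity.

This condition fails for the natural metrics on a crepant resolution of a cone with singular rays. There, $f$ decays only with the distance to the singular set. Joyce \cite{Joyce,JoyceQ} dealt with this for the flat cones $\bbC^m/\Gamma$. Conlon, Degeratu and Rochon \cite{CDR} treated all quasi-regular orbifold Calabi-Yau cones, working with the quasi-asymptotically conical ($\QAC$) metrics of Degeratu and Mazzeo \cite{DM}.

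The proof in \cite{CDR} has three stages. First, the manifold is compactified by a manifold with corners, and \eqref{MA} is solved on one boundary hypersurface after another, each solution being glued into the metric. Next, the decay of the remaining error is improved twice with the Fredholm theory of \cite{DM}. Finally, a continuity method with weighted Moser iteration produces the solution. The later constructions of \cite{CR,Sz} also start by making the Ricci potential decay. Recently, Liu \cite{Liu} proved by different and much longer arguments an existence theorem for far more general cones. It gives Gromov-Hausdorff convergence to the cone, but not $\QAC$ asymptotics.

The purpose of this paper is to show that the first two stages, and the weighted Moser iteration, can be dispensed with. We prove the following statement; the terminology is recalled in \S\ref{s.geo}.

\begin{Theorem}\label{T1}
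Let $(C,g_C)$ be a quasi-regular Calabi-Yau cone of complex dimension $m$ over a compact orbifold. Let $X$ be a K\"ahler orbifold with singular set of complex codimension $\mu\ge2$ and with a nowhere vanishing holomorphic volume form. Assume that $X$ and this form agree with the cone and its parallel volume form outside a compact set, and let $M\to X$ be a local product crepant resolution. Let $\omega$ be a K\"ahler $\QAC$-metric on $M$ asymptotic to $g_C$ with rate $\delta>3$, and let $-f$ be its Ricci potential. Then \eqref{MA} has a solution $u$ for which $\omega+dd^cu$ is a Calabi-Yau $\QAC$-metric asymptotic to $g_C$ with rate $\min\{\delta,2\mu\}$.
\end{Theorem}

For $4\le\delta\le2\mu$, this is \cite[Theorem~1]{CDR}, including the borderline rate $\delta=2\mu$. We also prove the version for a general right-hand side, which for $\beta\ge4$ contains \cite[Theorem~5.7]{CDR}. In it, $\sigma=x_{\max}^{-1}$ plays the role of one plus the distance to the singular set, and $\cC$, $\cC_r$ are the spaces denoted by $\cC^\infty_{\operatorname{Qb}}$, $\cC^\infty_{\operatorname{Qb},r}$ in \cite{CDR}.

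\begin{Theorem}\label{T2}
Let $\omega$ be a K\"ahler $\QAC$-metric on $M$. Let $\beta>2$ with $\beta\ne2\mu$, and set $\alpha=\min\{\beta,2\mu\}$.
\begin{enumerate}
\item For each $f\in\sigma^{-\beta}\cC$, equation \eqref{MA} has a unique solution $u\in\sigma^{2-\alpha}\cC$, and $\omega+dd^cu$ is a K\"ahler $\QAC$-metric.
\item If $\omega$ is asymptotic to $g_C$ with some positive rate, $\beta>3$ and $f\in\sigma^{-\beta}\cC_r$, then $u\in\sigma^{2-\alpha}\cC_r$.
\end{enumerate}
\end{Theorem}

The only real obstacle is a lower bound on $u$. From the Green potential $\psi$ of a power of $\sigma$, we build a barrier which is a subsolution where $\sigma$ is large. It fails to be one near the singular set, where $f$ is of size one. However, $\psi$ also yields a Hardy inequality, which shows that this failure can lower the solution on a ball of radius $R$ by no more than $O(\sqrt R)$. On the other hand, there is enough room in the barrier to localize the problem to such a ball by adding a function of linear growth. Since $\sqrt R\ll R$, the barrier holds after all. This argument does not see the depth of the singularities. Once existence is known, it applies equally to the fibres of the boundary hypersurfaces, and a linear estimate shows that the fibrewise solutions are the boundary values of $u$.

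Several ingredients come from earlier work. The approximation scheme is that of Cheng and Yau \cite{CY}, used in this way in \cite{TY1,Hein}. Barriers for the Laplacian on such spaces are due to Joyce, and the use of the Green function to Degeratu and Mazzeo. That the boundary values should solve the fibrewise equations is the idea of \cite{Joyce,CDR}. Lemma~\ref{dg} combines Yau's energy inequality with De Giorgi's level set method, in the spirit of \cite{Kol}. Localizing by adding a function to the potential appears in \cite{Bl}, and the overall mechanism resembles the maximum principle for domains of small volume \cite{BN}. What we add is the lower bound of Proposition~\ref{c0} and the resulting reversal of the order of the proof.

From \cite{CDR} we take only the setting in which the theorem is stated. The construction of initial metrics, which is a separate result of that paper, is not revisited. From \cite{DM} we use only volume growth and the Poincar\'e inequality.

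The paper is organized as follows. In \S\ref{s.geo}, we recall the geometry at infinity and estimate the averages of powers of $\sigma$. In \S\ref{s.lin}, we derive the linear estimate. In \S\ref{s.ma}, we solve the Monge-Amp\`ere equation. In \S\ref{s.bd}, we determine the boundary values of the solution and complete the proofs.

\numberwithin{equation}{section}

\section{The geometry at infinity}\label{s.geo}

Let $\pi:M\to X$ be as in Theorem~\ref{T1}, with $M$ and the link of $C$ connected. We write $r$ for the radial function and $\omega_C=\frac12dd^cr^2$. As in \cite{CDR}, we may allow $\Omega$ to trivialize only a power $K_M^p$, in which case Calabi-Yau is to be read as Ricci-flat K\"ahler. Let $\vol_\Omega$ be the multiple of $(\Omega\wedge\overline\Omega)^{1/p}$ that equals $\pi^*\omega_C^m$ outside a compact set. The Ricci potential of $\omega$ is $\log(\omega^m/\vol_\Omega)$. From now on, $\mu$ is any integer with $2\le\mu\le m$ such that all singular strata of $C$ have complex codimension at least $\mu$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to uniform constants.

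\subsection{The compactification}
Near a singular ray of codimension $k$, the cone has holomorphic coordinates
$$(\lambda,\eta,\zeta)\in\bbC\times\bbC^{m-k-1}\times\bbC^k/\Gamma,$$
with $|\lambda|\asymp r$ and with $\eta$ and $\zeta/\lambda$ bounded. The resolution replaces $\bbC^k/\Gamma$ by a crepant resolution $Y$. Repeating this in the variable $\zeta$, one covers the end of $M$ by finitely many holomorphic charts
\begin{equation}\label{chart}
 (\lambda_1,\eta_1,\ldots,\lambda_\ell,\eta_\ell,z),\qquad
 |\lambda_1|\gtrsim\cdots\gtrsim|\lambda_\ell|\gtrsim\lambda_{\ell+1}:=1,
\end{equation}
in which the $\eta_j$ and $z$ are bounded and $\pi$ affects only $z$.

The $\QAC$-compactification $\oM$ is the manifold with corners with local coordinates $|\lambda_{j+1}/\lambda_j|$, $\arg\lambda_j$, $\eta_j$ and $z$. The functions $|\lambda_{j+1}/\lambda_j|$ define its boundary hypersurfaces $H_1<\cdots<H_\ell$ in the chart. The $\QAC$ cotangent bundle is framed by $d\lambda_j$, $\lambda_jd\eta_j$, $dz$ and their conjugates. A tensor is called \textbf{smooth on $\oM$} if its coefficients in this frame are. We fix a boundary defining function $x_H\le1$ for each hypersurface $H$.

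There is one maximal hypersurface $H_{\max}$, and we set $\sigma=1/x_{H_{\max}}\ge1$. If $H_\ell=H_{\max}$, then $z$ is absent and $\sigma\asymp|\lambda_\ell|$. Otherwise $\sigma\asymp1$ in the chart. Every other hypersurface $H=H_i$ corresponds to a singular stratum of $C$, of codimension $k_H\ge\mu$, whose distance from the image of the point \eqref{chart} is $\lesssim|\lambda_{i+1}|$. The codimension decreases strictly with $i$.

The complex structure is smooth on $\oM$, and $\vol_\Omega$ is smooth and positive there since $\pi$ is crepant. By homogeneity, $\omega_C$ is smooth and positive on the neighborhood $\{\sigma>K\}$ of $H_{\max}$, for $K$ large.

Let $\cC$ be the space of functions or tensors $\xi$ on $M$ with $|\nabla^j\xi|\lesssim\sigma^{-j}$ for all $j\geq0$, with respect to a metric smooth on $\oM$. Let $\cC^{j,\gamma}$ be the corresponding H\"older spaces. A \textbf{K\"ahler $\QAC$-metric} is a K\"ahler form $\omega\in\cC$ uniformly equivalent to such a metric.

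For such a metric, $\sigma$ is Lipschitz. Moreover, near a point $p$, the functions $(\lambda_j,\lambda_j(p)\eta_j,z)/\sigma(p)$ are holomorphic coordinates on a ball of radius comparable to $\sigma(p)$. In them, $\sigma(p)^{-2}\omega$ is uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives of each order. We call these the \textbf{rescaled charts}. In particular, $\omega$ is complete with bounded geometry.

\subsection{Boundary values}
This subsection is used only in \S\ref{s.bd}. A non-maximal hypersurface $H$ fibres over a compact manifold with corners $S$. The fibres are the compactifications of a resolution $Y\to\bbC^{k_H}/\Gamma$. Thus $Y$ is itself a manifold of the kind considered here, with the same $\mu$.

Write $x=x_H$. We fix a collar of $H$, compatible with the fibrations, along which the other boundary defining functions are constant. Over each of finitely many open sets covering $S$, the collar is the region $\{x<x_0\}$ of a \textbf{product chart} $B\times Y$, and at $H$ the complex structure is a product. In terms of \eqref{chart} with $H=H_i$, the factor $B$ carries the variables $(\lambda_j,\eta_j)$ with $j\le i$, and $Y$ carries the others. We have
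\begin{equation}\label{prod}
 x\asymp v\rho,\qquad \sigma\lesssim\rho,\qquad |d(1/v)|+|d\rho|\lesssim1,\qquad |ds|\lesssim v.
\end{equation}
Here $v\asymp|\lambda_i|^{-1}$ is a function on $B$, $\rho\asymp|\lambda_{i+1}|$ is the radial function of $Y$, and $s:B\to S$ is the projection.

A \textbf{smooth family} in $\sigma^{-b}\cC(Y)$ is a smooth map from $S$ to this Fr\'echet space in each product chart, smooth up to $\partial S$. Families of forms may involve the frame of $B$. A smooth family $\xi$ has an extension $\widetilde\xi\in\sigma^{-b}\cC$ to the collar, independent of $x$. Since $ds$ and the differentials of the frame of $B$ lie in $v\cC$, we have
\begin{equation}\label{ext}
 d\widetilde\xi-\widetilde{d_Y\xi}\in v\sigma^{-b}\cC\subset x\sigma^{-b-1}\cC,
\end{equation}
where $d_Y$ is the fibrewise differential.

\begin{definition}\label{restr}
An element $\xi\in\sigma^{-b}\cC$ belongs to $\sigma^{-b}\cC_r$ if for each non-maximal $H$ there is a smooth family $\xi|_H$ in $\sigma^{-b}\cC(Y)$ such that $\xi-\widetilde{\xi|_H}\in x\sigma^{-b}\cC$ in the collar.
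\end{definition}

Tensors smooth on $\oM$ belong to $\cC_r$, and restriction respects products. By \eqref{ext}, $d$ and $d^c$ map $\sigma^{-b}\cC_r$ to $\sigma^{-b-1}\cC_r$ and restrict to $d_Y$ and $d^c_Y$. Along a singular stratum, $\Gamma$-invariance prevents $\omega_C$ from having mixed terms. Hence $\omega_C|_H=\omega_E+\omega_S$, with $\omega_E$ a family of flat metrics on $\bbC^{k_H}/\Gamma$ and $\omega_S$ a positive form in the frame of $B$.

\begin{definition}\label{rate}
A K\"ahler $\QAC$-metric $\omega$ is \textbf{asymptotic to $g_C$ with rate $\delta$} if
\begin{enumerate}
\item[(i)] $\omega\in\cC_r$, and $\omega-\omega_C\in\sigma^{-\delta}\cC_r$ on $\{\sigma>K\}$;
\item[(ii)] for each non-maximal $H$, $\omega|_H=\omega_H+\omega_S$, where $\omega_H$ is on each fibre a K\"ahler $\QAC$-metric asymptotic to $\omega_E$ with rate $\delta$.
\end{enumerate}
\end{definition}

The Ricci potential of such a metric lies in $\sigma^{-\delta}\cC_r$. Its restriction to a fibre of $H$ is the Ricci potential of $\omega_H$.

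\begin{remark}
These are Definitions~5.1 and~3.6 of \cite{CDR}, with two conventions made explicit. First, smoothness in $s$ is understood with values in the weighted space. Second, the model $\omega_H+\omega_S$ is extended off $H$ so as to agree with $\omega_C$ along $H_{\max}$, as the decay of $\omega-\omega_C$ requires. The choice of this extension does not affect Theorem~\ref{T1}, because we will show that $dd^cu\in\sigma^{-\alpha}\cC_r$ for $\alpha=\min\{\delta,2\mu\}$.
\end{remark}

\subsection{Volumes}
The charts \eqref{chart} are the iterated product models of \cite[\S2]{DM}, so the following result applies.

\begin{theorem}[\cite{DM}]\label{dm}
For every ball $B=B(p,R)$ of a $\QAC$-metric on $M$, we have $\vol B\asymp R^{2m}$ and $\int_B|h-\avg_Bh|^2\lesssim R^2\int_B|\nabla h|^2$.
\end{theorem}

To reach the rate $2\mu$, we need one more weight. Let $x_\mu$ be the product of the $x_H$ with $k_H=\mu$ if $\mu<m$, and let $x_\mu=0$ if $\mu=m$. On a fibre $Y$, it restricts to the corresponding function of $Y$.

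\begin{lemma}\label{avg}
For $b>0$ with $b\ne2\mu$, and for all $p$ and $R$,
$$
 \avg_{B(p,R)}\sigma^{-b}\lesssim(R+\sigma(p))^{-\min\{b,2\mu\}},\qquad
 \avg_{B(p,R)}x_\mu\sigma^{-2\mu}\lesssim(R+\sigma(p))^{-2\mu}.
$$
\end{lemma}
\begin{proof}
If $R$ is a small multiple of $\sigma(p)$ or less, then $\sigma\asymp\sigma(p)$ on the ball and both claims are clear. So assume $R\gtrsim\sigma(p)$.

For $k\le m$, let $\Sigma_k$ be the union of the apex of $C$ and the strata of codimension at least $k$. Set $\sigma_k=1+\operatorname{dist}(\pi(\cdot),\Sigma_k)$, extended by $1$ over the compact part of $M$. For $t\le R$, the part of $\Sigma_k$ in a ball of radius $R$ is covered by $\lesssim(R/t)^{2m-2k}$ balls of radius $t$. Now $\pi$ maps $B(p,R)$ to a set of diameter $\lesssim R$, and $\omega^m\asymp\vol_\Omega$ is comparable to the pull-back of the volume form of the cone. Hence
$$\vol\big(B(p,R)\cap\{\sigma_k\le t\}\big)\lesssim t^{2k}R^{2m-2k}\qquad(t\ge1).$$
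Summing over dyadic $t$ gives $\avg_{B(p,R)}\sigma_k^{-b}\lesssim R^{-\min\{b,2k\}}$ for $b\ne2k$. The first claim follows, since $\sigma_\mu\lesssim\sigma$ in each chart.

For the second claim, we may assume $\mu<m$. Let $H_i$ be the last non-maximal hypersurface of a chart. If $k_{H_i}=\mu$, then $x_\mu\lesssim\sigma/|\lambda_i|$ and $\sigma_{\mu+1}\lesssim|\lambda_i|$. If $k_{H_i}>\mu$, or if there is no such hypersurface, then $\sigma_{\mu+1}\lesssim\sigma$. In all cases $x_\mu\sigma^{-2\mu}\lesssim\sigma^{1-2\mu}\sigma_{\mu+1}^{-1}$. Now apply H\"older's inequality with exponents $\frac{2\mu+1}{2\mu}$ and $2\mu+1$, noting that $(2\mu-1)\frac{2\mu+1}{2\mu}<2\mu$ and $2\mu+1<2(\mu+1)$.
\end{proof}

\section{A Green function estimate}\label{s.lin}

Fix a K\"ahler $\QAC$-metric $\omega$. Using $\omega^m$, we identify top-degree forms with functions and $(2m-1)$-forms $V$ with vector fields, so that $dV=\dv V$. We call $L=\dv(A\nabla\,\cdot\,)$ \textbf{admissible} if $A\in\cC$ is symmetric and uniformly positive. One example is $\Delta=\tr_\omega dd^c$. More generally, if $\omega'$ and $\omega''=\omega'+dd^cw$ are K\"ahler $\QAC$-metrics, then
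\begin{equation}\label{lin}
 (\omega'')^m-(\omega')^m=d\big(d^cw\wedge T(\omega',\omega'')\big),\qquad
 T(\omega',\omega''):=\sum_{j=0}^{m-1}(\omega')^j\wedge(\omega'')^{m-1-j}.
\end{equation}
The right-hand side is $Lw$ for an admissible $L$.

By the theorem of Grigor'yan and Saloff-Coste \cite{Gr,SC}, Theorem~\ref{dm} has the following consequences, with constants depending on $L$ only through its ellipticity.
\begin{itemize}
\item The Sobolev inequality $\|h\|_{L^{2m/(m-1)}}\lesssim\|\nabla h\|_{L^2}$ holds for compactly supported $h$.
\item The Green function of $-L$ satisfies $G(p,q)\asymp d(p,q)^{2-2m}$.
\item There is $\theta\in(0,1)$ such that, if $Lw=0$ on $B(q,R)$, then $\operatorname{osc}_{B(q,t)}w\lesssim(t/R)^\theta\sup_{B(q,R)}|w|$ for $t\le R$. In particular, bounded solutions on $M$ are constant.
\end{itemize}
Write $d=d(p,q)$. Apply the last property to $G(p,\cdot)$ on $B(q,d/2)$ with $t\asymp\min\{d,\sigma(q)\}$, and then the interior gradient estimate in a rescaled chart. This gives
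\begin{equation}\label{grad}
 |\nabla_qG(p,q)|\lesssim d^{1-2m}+d^{2-2m-\theta}\sigma(q)^{\theta-1}.
\end{equation}

Given $\beta>2$ with $\beta\ne2\mu$, we set
$$\alpha=\min\{\beta,2\mu\},\qquad\varpi=\sigma^{-\beta}+x_\mu\sigma^{-\alpha}.$$
If $\beta<2\mu$, then simply $\varpi\asymp\sigma^{-\alpha}$.

\begin{lemma}\label{green}
Let $t\in\{0,1\}$ with $\alpha>2+t$, and let $W=1+d(p,\cdot)/\sigma(p)$. Then
$$\int_MW^t\big(G(p,\cdot)\,\varpi+|\nabla G(p,\cdot)|\,\sigma^{1-\alpha}\big)\lesssim\sigma(p)^{2-\alpha}.$$
\end{lemma}
\begin{proof}
By \eqref{grad} and Lemma~\ref{avg}, the annulus $R/2\le d(p,\cdot)<R$ contributes at most a constant times
$$
 \Big(1+\frac R{\sigma(p)}\Big)^t\avg_{B(p,R)}\big(R^2\varpi+R\sigma^{1-\alpha}+R^{2-\theta}\sigma^{\theta-\alpha}\big)
 \lesssim\sigma(p)^{-t}R\,(R+\sigma(p))^{1+t-\alpha}.
$$
Sum over $R\in2^{\mathbb Z}$.
\end{proof}

\begin{corollary}\label{iso}
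Let $L$ be admissible and let $2<a<2\mu$.
\begin{enumerate}
\item For $j\ge0$ and $0<\gamma<1$, the map $L:\sigma^{2-a}\cC^{j+2,\gamma}\to\sigma^{-a}\cC^{j,\gamma}$ is an isomorphism with inverse $-G$.
\item Suppose that $w\in\sigma^{2-a}\cC$ and $Lw=h+dV$, with $h\in\varpi\cC$ and $V\in\sigma^{1-\alpha}\cC$. Then $w\in\sigma^{2-\alpha}\cC$, with bounds depending only on those for $A$, $A^{-1}$, $h$ and $V$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{green} with $\beta=a$ and Schauder estimates in the rescaled charts show that $-G$ is a bounded right inverse. An element of the kernel is constant, and hence zero because $\sigma$ is unbounded. This proves (1).

In (2), it follows that $w(p)=-\int Gh+\int\nabla G\cdot V$. The integration by parts is justified because $R^{1-2m}\int_{B(p,R)}|V|\lesssim R^{2-\alpha}\to0$. Lemma~\ref{green} gives $|w|\lesssim\sigma^{2-\alpha}$, and Schauder estimates bound the derivatives.
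\end{proof}

\section{Solving the complex Monge-Amp\`ere equation}\label{s.ma}

In this section, $\omega$ is any K\"ahler $\QAC$-metric, $2<a<2\mu$ and $f\in\sigma^{-a}\cC$. Let $\psi\in\sigma^{2-a}\cC$ be the solution of
$$\Delta\psi=-\sigma^{-a}$$
given by Corollary~\ref{iso}. The lower bound for $G$ on a ball of radius comparable to $\sigma(p)$ shows that $\psi\asymp\sigma^{2-a}$. We use $\psi$ twice. First, it gives a family of barriers that are uniformly strict on arbitrarily large neighborhoods of the singular set.

\begin{lemma}\label{barrier}
There is $c_0>0$ such that, for each $R\ge1$, there is a function $\Psi_R$ with $0<\Psi_R\le C_R\psi$ and
$$\omega-dd^c\Psi_R\ge\tfrac34\omega,\qquad(\omega-dd^c\Psi_R)^m\ge e^{c_0E_R}\omega^m,\qquad\text{where }E_R:=(1+\sigma/R)^{-a}.$$
\end{lemma}
\begin{proof}
For $\tau>0$, let $\Psi_R=\tau\int_0^\psi(t+R^{2-a})^{-a/(a-2)}\,dt$. Then
$$
 dd^c\Psi_R=\tau(\psi+R^{2-a})^{-\frac a{a-2}}\Big(dd^c\psi-\frac a{a-2}\,\frac{d\psi\wedge d^c\psi}{\psi+R^{2-a}}\Big).
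$$
The form in the last parentheses has norm $\lesssim\sigma^{-a}$ and trace at most $-\sigma^{-a}$. The factor in front of it is $\asymp\tau\sigma^aE_R$. Hence $|dd^c\Psi_R|\lesssim\tau E_R$ and $-\Delta\Psi_R\gtrsim\tau E_R$, uniformly in $R$. For a fixed small $\tau$, the linear term in the expansion of $(\omega-dd^c\Psi_R)^m$ dominates the higher ones.
\end{proof}

Second, $\psi$ gives a Hardy inequality, and with it an estimate in which the volume appears to a very small power.

\begin{lemma}\label{dg}
Let $\omega'\ge\frac12\omega$ and $\omega''=\omega'+dd^cw$ be K\"ahler forms. Suppose that $U=\{w<0\}$ is relatively compact and that $(\omega'')^m-(\omega')^m\le\Lambda\sigma^{-2}\omega^m$ on $U$. Then
$$\sup(-w)\lesssim\Lambda\vol(U)^{1/(4m)}.$$
\end{lemma}
\begin{proof}
Let $d\nu=\sigma^{-2}\omega^m$. For compactly supported Lipschitz $h$, integration by parts gives
$$
 \int h^2\,d\nu\lesssim-\int\frac{h^2}\psi\,\Delta\psi\lesssim\int\nabla\frac{h^2}\psi\cdot\nabla\psi\le\int|\nabla h|^2.
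$$
Put $\kappa=1/(4m)$, and define $q\in(2,\frac{2m}{m-1})$ by $1-2/q=\kappa$. Since $\sigma\ge1$, interpolation with the Sobolev inequality gives $\|h\|_{L^q(\nu)}\lesssim\|\nabla h\|_{L^2}$.

For $t\ge0$, let $w_t=\max\{-w-t,0\}$ and $I(t)=\int w_t\,d\nu$. Then $-I'(t)=\nu(\{w<-t\})$ almost everywhere. Since $T=T(\omega',\omega'')\ge(\omega/2)^{m-1}$, multiplying \eqref{lin} by $w_t$ and integrating gives
$$
 \int|\nabla w_t|^2\lesssim\int dw_t\wedge d^cw_t\wedge T=\int w_t\big((\omega'')^m-(\omega')^m\big)\le\Lambda I(t).
$$
By H\"older's inequality, $I\lesssim(\Lambda I)^{1/2}(-I')^{1-1/q}$, that is, $I\lesssim\Lambda(-I')^{1+\kappa}$. Therefore $I^{\kappa/(1+\kappa)}$ decreases at a rate $\gtrsim\Lambda^{-1/(1+\kappa)}$ until it vanishes. As $I(0)\lesssim\Lambda\nu(U)^{1+\kappa}$, it vanishes for some $t\lesssim\Lambda\nu(U)^\kappa\lesssim\Lambda\vol(U)^\kappa$.
\end{proof}

We recall two standard facts about a complete K\"ahler manifold with bounded geometry. The first is the theorem of Cheng and Yau \cite[Theorem~4.4]{CY}. If $f$ is bounded with all its derivatives and $\varepsilon>0$, then there is a function $u_\varepsilon$, bounded with all its derivatives, such that $\omega_\varepsilon=\omega+dd^cu_\varepsilon$ is uniformly equivalent to $\omega$ and
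\begin{equation}\label{eps}
 \omega_\varepsilon^m=e^{f+\varepsilon u_\varepsilon}\omega^m.
\end{equation}
The second is that for each $p$ there is a smooth function $\phi_p$ with
\begin{equation}\label{phi}
 d(p,\cdot)\le\phi_p\le d(p,\cdot)+C_0,\qquad|dd^c\phi_p|\le C_0,
\end{equation}
where $C_0$ does not depend on $p$. One obtains it by smoothing the distance with a partition of unity at unit scale. Minimizing $w+t\phi_p$ as $t\to0$ gives the Omori-Yau maximum principle: if $w$ is smooth and bounded below, then there is a sequence of points along which $w\to\inf w$ and $dd^cw\ge-o(1)\omega$.

\begin{proposition}\label{c0}
For all sufficiently small $\varepsilon$, we have $|u_\varepsilon|\lesssim\sigma^{2-a}$, uniformly in $\varepsilon$.
\end{proposition}
\begin{proof}
Write $u=u_\varepsilon$ and $\Lambda=\sup\sigma^a|f|$. By the arithmetic-geometric mean inequality, $\Delta u\ge f+\varepsilon u$. Hence $\Delta(u-\Lambda\psi)\ge\varepsilon(u-\Lambda\psi)$, and the maximum principle gives $u\le\Lambda\psi$.

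For the lower bound, we show that $u\ge-\Psi_R$ if $R$ is a large constant and $\varepsilon$ is small in terms of $R$. All other constants below are independent of $R$ and $\varepsilon$. Suppose that
$$I:=\inf(u+\Psi_R)<0.$$

We first locate the infimum. Along an Omori-Yau sequence for $u+\Psi_R$, Lemma~\ref{barrier} and \eqref{eps} give $f+\varepsilon u\ge c_0E_R-o(1)$, while eventually $\varepsilon u\le\varepsilon I/2$. So there is a point $p$ at which $u+\Psi_R<I+1$ and $f>c_0E_R$. On $\{\sigma\ge R\}$ we have $E_R\ge(R/2)^a\sigma^{-a}$, so $f\le c_0E_R$ there once $R$ is large. Thus $\sigma(p)<R$.

We now localize near $p$. On $\{\sigma\le2R\}$ we have $E_R\ge3^{-a}$. By Lemma~\ref{barrier} and \eqref{phi}, there are therefore constants $c_1,c_2>0$ such that $\omega'=\omega-dd^c(\Psi_R+c_1\phi_p)$ satisfies
$$\omega'\ge\tfrac12\omega\ \text{ on }M,\qquad(\omega')^m\ge e^{c_2}\omega^m\ \text{ on }\{\sigma\le2R\}.$$
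Let $1/c_3$ be a Lipschitz constant for $\sigma$, and set
$$w=u+\Psi_R-I+c_1(\phi_p-c_3R).$$
Then $\omega'+dd^cw=\omega_\varepsilon$, and
$$U=\{w<0\}\subset B(p,c_3R)\subset\{\sigma\le2R\}.$$
On $U$ we have $u<c_1c_3R$, so $\varepsilon u\le c_2$ if $\varepsilon\le c_2/(c_1c_3R)$. In that case,
$$\omega_\varepsilon^m-(\omega')^m\le e^{c_2}(e^f-1)\omega^m\lesssim\sigma^{-2}\omega^m\quad\text{on }U.$$
Lemma~\ref{dg} and the bound $\vol(U)\lesssim R^{2m}$ now give
$$c_1c_3R-1-c_1C_0\le-w(p)\lesssim\sqrt R.$$
This is false for $R$ large. Hence $u\ge-\Psi_R\ge-C_R\psi$.
\end{proof}

The remaining estimates are the usual ones.

\begin{theorem}\label{exist}
Equation \eqref{MA} has a unique solution $u\in\sigma^{2-a}\cC$, and $\omega+dd^cu$ is a K\"ahler $\QAC$-metric.
\end{theorem}
\begin{proof}
The curvature of $\omega$ is bounded, and $\Delta(f+\varepsilon u_\varepsilon)\ge\Delta f-m\varepsilon$ is bounded below. So the second order inequality of Aubin and Yau \cite{Yau} reads
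$$\tr_{\omega_\varepsilon}dd^c\big(\log\tr_\omega\omega_\varepsilon-Nu_\varepsilon\big)\ge\tr_{\omega_\varepsilon}\omega-N',$$
with $N$ and $N'$ independent of small $\varepsilon$. The maximum principle, \eqref{eps} and Proposition~\ref{c0} then show that $\omega_\varepsilon\asymp\omega$ uniformly.

We next use the Evans-Krylov theorem in its complex form \cite{Wang}. It bounds a smooth plurisubharmonic function in $C^{2,\gamma}$ on interior balls, for some $\gamma>0$, in terms of bounds on the function, its Laplacian, and a H\"older norm of the logarithm of its Monge-Amp\`ere density. Together with Schauder estimates, it shows that a subsequence of the $u_\varepsilon$ converges locally smoothly. The limit $u$ solves \eqref{MA}, with $|u|\lesssim\sigma^{2-a}$ and $\omega+dd^cu\asymp\omega$.

The same interior estimates, applied to $\sigma(p)^{-2}u$ in the rescaled charts, give $u\in\sigma^2\cC$. So $\omega+dd^cu$ is a K\"ahler $\QAC$-metric. By \eqref{lin}, $Lu=e^f-1\in\sigma^{-a}\cC$ with $L$ admissible, and Schauder estimates give $u\in\sigma^{2-a}\cC$.

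Finally, let $u'\in\sigma^{2-a}\cC$ be any solution. The form $\omega+dd^cu'$ is nondegenerate, and it is positive where $\sigma$ is large, so it is positive everywhere. It is bounded and its determinant is bounded below, so it is a K\"ahler $\QAC$-metric. By \eqref{lin} and Corollary~\ref{iso}(1), $u'=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(1)]
Apply Theorem~\ref{exist} with any $a\in(2,\alpha)$, and then Corollary~\ref{iso}(2) to the equation $Lu=e^f-1$.
\end{proof}

\section{The solution at the boundary hypersurfaces}\label{s.bd}

In this section, $\omega$ is asymptotic to $g_C$ with some positive rate, $\beta>3$, $\beta\ne2\mu$, and $\alpha$ and $\varpi$ are as in \S\ref{s.lin}. We assume that $f\in\sigma^{-\alpha}\cC_r$ and that
\begin{equation}\label{data}
 (e^f-1)\omega^m=h+dV,\qquad h\in\sigma^{-\beta}\cC_r+x_\mu\sigma^{-\alpha}\cC_r,\qquad V\in\sigma^{1-\alpha}\cC_r.
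\end{equation}
If $f\in\sigma^{-\beta}\cC_r$, this holds with $V=0$. The extra terms serve only for the borderline rate in Theorem~\ref{T1}. Fix $a\in(2,\alpha)$ and let $u$ be the solution given by Theorem~\ref{exist}. By Corollary~\ref{iso}(2), $u\in\sigma^{2-\alpha}\cC$.

\begin{proposition}\label{face}
We have $u\in\sigma^{2-\alpha}\cC_r$. For each non-maximal $H$, with $k=k_H$, the restriction $u|_H$ is the fibrewise solution $u_H$ of
\begin{equation}\label{fib}
 (\omega_H+dd^c_Yu_H)^k=e^{f|_H}\omega_H^k.
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1: The fibrewise solutions form a smooth family.}
Theorem~\ref{exist}, applied to each fibre, gives a unique solution $u_s\in\sigma^{2-a}\cC(Y)$ of \eqref{fib} for each $s\in S$. By Corollary~\ref{iso}(1), the implicit function theorem and uniqueness, $u_s$ depends smoothly on $s$ in this space.

Restrict \eqref{data} to $H$ and divide by $\binom mk\omega_S^{m-k}$. By \eqref{lin}, equation \eqref{fib} takes the form
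$$d_Y(A_s\,d_Yu_s)=h_s+d_YV_s.$$
Here $A_s\,d_Yw=d^c_Yw\wedge T(\omega_H,\omega_H+dd_Y^cu_s)$, and $A_s$, $h_s$, $V_s$ are smooth families in $\cC$, $\varpi\cC$, $\sigma^{1-\alpha}\cC$ respectively. Differentiating in $s$ gives an equation of the same form for each derivative of $u_s$, with the lower derivatives absorbed into $V_s$. Applying Corollary~\ref{iso}(2) successively bounds all these derivatives in $\sigma^{2-\alpha}\cC(Y)$, locally uniformly in $s$. So $u_H=(u_s)$ is a smooth family in this space.

\textbf{Step 2: The equation for the difference.}
Let $\widetilde u$ be the extension of $u_H$ to the collar, and set $\widetilde\omega=\omega+dd^c\widetilde u$ and $w=u-\widetilde u\in\sigma^{2-\alpha}\cC$. We must show that $w\in x\sigma^{2-\alpha}\cC$, and only the region where $x$ is small matters.

The restriction of $\widetilde\omega$ to $H$ is $\omega_H+dd^c_Yu_H+\omega_S$. So $\widetilde\omega\asymp\omega$ for small $x$, and there \eqref{lin} gives
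$$
 Lw=e^f\omega^m-\widetilde\omega^m=h+dV_1,\qquad V_1:=V-d^c\widetilde u\wedge T(\omega,\widetilde\omega).
$$
Using a cut-off function of $x$, we extend $L$ to an admissible operator on $M$.

By \eqref{fib}, the restriction of $e^f\omega^m-\widetilde\omega^m$ to $H$ vanishes. Hence $Lw\in x\sigma^{-\alpha}\cC$ and $h|_H+d_Y(V_1|_H)=0$. In a product chart, the latter identity lets us write $Lw=h_2+dV_2$ with
$$
 h_2=\big(h-\widetilde{h|_H}\big)+\big(d\widetilde{V_1|_H}-\widetilde{d_YV_1|_H}\big),\qquad V_2=V_1-\widetilde{V_1|_H}.
$$
By Definition~\ref{restr} and \eqref{ext},
\begin{equation}\label{err}
 |h_2|\lesssim x\varpi+v\sigma^{1-\alpha},\qquad|V_2|\lesssim x\sigma^{1-\alpha}.
\end{equation}
For the part of $h$ in $x_\mu\sigma^{-\alpha}\cC_r$, this is seen as follows. If $k>\mu$, then $x_\mu$ is constant along the collar. If $k=\mu$, then $\rho\asymp\sigma$, and so $x_\mu\lesssim x\lesssim v\sigma$.

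\textbf{Step 3: The estimate.}
Let $p$ be a point with $x(p)$ small, and let $R=1/v(p)$. By \eqref{prod}, there is $c>0$, independent of $p$, such that $B(p,cR)$ lies in a single product chart, inside the region of Step~2. On this ball, again by \eqref{prod},
$$v\asymp R^{-1},\qquad\sigma/R\lesssim x\lesssim\frac{\rho(p)+d(p,\cdot)}R\lesssim x(p)W,$$
with $W$ as in Lemma~\ref{green}.

Let $\chi$ be a cut-off function supported in this ball, with $\chi(p)=1$ and $|\nabla\chi|\lesssim R^{-1}$. Then
$$
 L(\chi w)=\big(\chi h_2-\nabla\chi\cdot V_2+A\nabla\chi\cdot\nabla w\big)+\dv\big(\chi V_2+wA\nabla\chi\big).
$$
By \eqref{err}, the first term in parentheses is $\lesssim x(p)W\varpi+R^{-1}\sigma^{1-\alpha}$, and the second is $\lesssim x(p)W\sigma^{1-\alpha}$.

Since $\chi w$ has compact support, $w(p)=-\int G(p,\cdot)L(\chi w)$. Integrate the divergence by parts. Apply Lemma~\ref{green} with $t=1$ to the terms containing $W$. Apply it with $t=0$, and with $\alpha-1\in(2,2\mu)$ in place of $\beta$, to the remaining term. The result is
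$$|w(p)|\lesssim x(p)\sigma(p)^{2-\alpha}+R^{-1}\sigma(p)^{3-\alpha}\lesssim x(p)\sigma(p)^{2-\alpha}.$$
As $Lw\in x\sigma^{-\alpha}\cC$, Schauder estimates in the rescaled charts give $w\in x\sigma^{2-\alpha}\cC$.
\end{proof}

This proves Theorem~\ref{T2}(2). For a general $f\in\sigma^{-2\mu}\cC$, the solution picks up a logarithm. For a Ricci potential it does not, because the leading term is exact.

\begin{lemma}\label{border}
If $\omega$ is asymptotic to $g_C$ with rate $2\mu$ and $-f$ is its Ricci potential, then \eqref{data} holds with $\beta=4\mu$ and $\alpha=2\mu$.
\end{lemma}
\begin{proof}
We work on $\{\sigma>K\}$. Suppose first that $\mu<m$. The hypersurfaces $H$ with $k_H=\mu$ are pairwise disjoint. So we can choose a function $q$, with $\sigma^{-2}q$ smooth up to the boundary of $\oM$, whose restriction to each of them is the quadratic K\"ahler potential of $\omega_E$. The form $\omega_1=\omega_C-dd^cq$ is then smooth and restricts on these hypersurfaces to $\omega_S$, which has rank $m-\mu\le m-2$. Hence $\omega_1^{m-1}=x_\mu\Xi$ with $\Xi$ smooth. If $\mu=m$, the same holds with $q=r^2/2$ and $\omega_1=0$. In both cases,
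$$
 \omega_C^{m-1}=x_\mu\Xi+d\Theta,\qquad\Theta:=d^cq\wedge\sum_{j=0}^{m-2}\omega_C^j\wedge\omega_1^{m-2-j}\in\sigma\cC_r.
$$
The form $\xi=\omega-\omega_C\in\sigma^{-2\mu}\cC_r$ is closed. Therefore, modulo $\sigma^{-4\mu}\cC_r$,
$$
 (e^f-1)\omega^m=\omega_C^m-\omega^m\equiv-m\,\xi\wedge\omega_C^{m-1}=-m\,x_\mu\,\xi\wedge\Xi-m\,d(\xi\wedge\Theta).
$$
Multiplying $\Xi$ and $\Theta$ by a cut-off function of $\sigma$ extends this decomposition to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\alpha=\min\{\delta,2\mu\}$. Condition \eqref{data} holds with $\beta=\delta$ and $V=0$ if $\delta\ne2\mu$, and by Lemma~\ref{border} if $\delta=2\mu$. By Theorem~\ref{exist} and Proposition~\ref{face}, equation \eqref{MA} has a unique solution $u\in\sigma^{2-\alpha}\cC_r$, and $\omega+dd^cu$ is a K\"ahler $\QAC$-metric. Its volume form is $\vol_\Omega$, so it is Calabi-Yau.

Since $dd^cu\in\sigma^{-\alpha}\cC_r$, condition (i) of Definition~\ref{rate} holds with rate $\alpha$. The restriction of the new metric to $H$ is $(\omega_H+dd_Y^cu_H)+\omega_S$. Now $-f|_H$ is the Ricci potential of $\omega_H$. So, by \eqref{fib} and uniqueness, $\omega_H+dd^c_Yu_H$ is the metric that the present construction produces on $Y$. As $\dim Y<m$, we may assume that it is asymptotic to $\omega_E$ with rate $\alpha$, and this is condition (ii).
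\end{proof}

\end{document}
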